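\documentclass[letterpaper, DIV=17]{scrartcl}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Sharp Threshold for Digit Mixing under Polynomial and Analytic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\sum_{n\ge1}\xi_n2^{-n}$ have independent binary digits, and put $p_n=\Prob(\xi_n=1)$ and $v_n=p_n(1-p_n)$. Manai showed that a polynomial of degree $d\ge2$ maps $X$ almost surely to an absolutely normal number once $n^{(d-1)/d}v_n$ exceeds a large power of $\log n$. We prove that $n^{(d-1)/d}v_n\to\infty$ suffices. For rational polynomials and regularly decaying $p_n$ this condition is also necessary. At the critical decay we determine the digit distribution in every base. The method extends beyond polynomials: $v_n\ge n^{-1+\eps}$ suffices for every non-polynomial analytic map, which is optimal in that class, and $v_n\ge C_0n^{-1}\log\log n$ suffices for $\sqrt X$, $e^X$ and all other non-polynomial holonomic functions of $X$. We also disprove Manai's summability conjecture in every degree $d\ge3$. The main tool is a martingale estimate which passes digit changes from $f'(X)$ to $f(X)$.

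\smallskip\noindent
{\small\textbf{Keywords:} Digit mixing, normal numbers, Fourier decay, sharp thresholds\\
\textbf{MSC:} 11K16; 42A38; 60F15; 60G42}
\end{abstract}

\section{Introduction}

Call a real number normal in base $b$ if each word of length $k$ has limiting frequency $b^{-k}$ among its base-$b$ digits, and absolutely normal if this holds for all integers $b\ge2$. Borel conjectured that irrational algebraic numbers are absolutely normal, and not a single case is known. Manai \cite{Manai} proposed a probabilistic model of the problem: feed a random number with very few non-zero digits into a nonlinear map, and ask how little randomness is needed for the output to be normal.

In this model
\[
X=\sum_{n\ge1}\xi_n2^{-n},\qquad p_n:=\Prob(\xi_n=1),\qquad v_n:=p_n(1-p_n),
\]
with independent $\xi_n\in\{0,1\}$. For a real polynomial $P$ of degree $d\ge2$, the main theorem of \cite{Manai} gives almost sure absolute normality of $P(X)$ if $v_n\ge(\log n)^{\Gamma_0(d)}n^{-(d-1)/d}$ for large $n$. For $X^2$ the condition is relaxed there to $v_n\ge A(\log n/n)^{1/2}$ with a large constant $A$. It is also shown that normality in base $2$ fails if $P$ is rational and $p_n\sim Cn^{-(d-1)/d}$. That paper suggests that some logarithmic correction may be necessary, and it asks for the optimal rate, for the digit distribution in the critical window, and for an extension to analytic maps. We address these three questions. First, no correction is needed.

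\begin{theorem}\label{thm:main}
Let $d\ge2$ and suppose that
\begin{equation}\label{eq:main}
n^{(d-1)/d}\,v_n\longrightarrow\infty .
\end{equation}
Then $P(X)$ is almost surely absolutely normal for every $P\in\R[x]$ of degree $d$. More generally, $f(X)$ is almost surely absolutely normal whenever $U\subset\R$ is open, $f\in C^{d+1}(U)$, and almost surely $X\in U$ and $f^{(d)}(X)\ne0$.
\end{theorem}

The divergence in \eqref{eq:main} may be arbitrarily slow. By the negative result just quoted, it cannot be replaced by any constant lower bound. For regularly decaying sequences, \eqref{eq:main} is in fact an exact criterion.

\begin{theorem}\label{thm:iff}
Let $P\in\Q[x]$ have degree $d\ge2$. Suppose that $p_n\in(0,\frac12]$ is non-increasing and that $\sum_{i\le n}p_i=O(np_n)$. If \eqref{eq:main} holds, then $P(X)$ is almost surely absolutely normal. If it fails, then $P(X)$ is almost surely not normal in base $2$.
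\end{theorem}

At the critical decay the digit frequencies still converge, and only the powers of $2$ are exceptional bases.

\begin{theorem}\label{thm:window}
Let $P\in\Z[x]$ have degree $d\ge2$ and leading coefficient $a$, and let $p_n\sim Cn^{-(d-1)/d}$ with $0<C<\infty$. Almost surely the following statements hold.
\begin{enumerate}[(i)]
\item Modulo $1$, the empirical distribution of $(2^nP(X))_{n\le N}$ converges weakly to the law of $a\,d!\sum_{\ell\ge1}Z_\ell2^{-\ell}$, where the $Z_\ell$ are independent Poisson variables of mean $C^d\Gamma(1/d)^d/d!$.
\item $P(X)$ is normal in base $b$ if and only if $b$ is not a power of $2$.
\end{enumerate}
\end{theorem}

We turn to analytic maps. A function is holonomic if it solves a non-trivial homogeneous linear differential equation with polynomial coefficients. Examples are $\exp$, $\log$, $\sin$ and all algebraic functions \cite{Stanley}.

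\begin{theorem}\label{thm:analytic}
There is an absolute constant $C_0$ with the following property. Let $f$ be real analytic and not a polynomial on an open interval which contains $X$ almost surely. Then $f(X)$ is almost surely absolutely normal in each of these cases:
\begin{enumerate}[(i)]
\item $v_n\ge n^{-1+\eps}$ for some $\eps>0$ and all large $n$;
\item $f$ is holonomic and $v_n\ge C_0n^{-1}\log\log n$ for all large $n$.
\end{enumerate}
Conversely, if $p_n\le n^{-1+o(1)}$, there is a non-polynomial entire function $f$ with rational Taylor coefficients such that $f(X)$ is almost surely not normal in base $2$.
\end{theorem}

Thus $\sqrt X$, $1/X$ and $e^X$ can be absolutely normal almost surely while only $O(\log N\log\log N)$ of the first $N$ digits of $X$ are non-zero. This is a probabilistic form of Borel's conjecture of the kind sought in \cite{Manai}. It is within a factor $(\log n)^{1+o(1)}$ of summable sequences $p_n$, for which $X$ is rational. We do not know whether the factor $\log\log n$ can be dropped in (ii), but a new difficulty appears at exactly this point. If $p_n=o(n^{-1}\log\log n)$, then by Borel--Cantelli $X$ has, for every $K$, infinitely many runs of zeros covering an interval $(n,Kn]$. One would then have to control the digits of $f(x)$, for dyadic rationals $x$, far beyond the length of $x$.

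Our proofs do not use the differencing and triangular blocks of \cite{Manai}. We count digit changes instead. If about $\omega$ random digits are available in each dyadic range of positions, then, until saturation, $f(X)$ has $\gg\omega$ times as many digit changes as $f'(X)$. The implied constant is absolute, so the step can be repeated a growing number of times. For Theorem~\ref{thm:main} there is a second issue: under \eqref{eq:main} the Fourier transform may decay too slowly for a second moment argument. We therefore sum our Fourier bound over a whole range of frequencies and deduce that short blocks of digits have almost maximal entropy.

\subsection{The summability conjecture}

Set
\[
R_d(s):=\sum_{\substack{1\le i_1<\dots<i_d\\ i_1+\dots+i_d=s}}v_{i_1}\cdots v_{i_d}.
\]
Conjecture 1.5 of \cite{Manai} asserts that $P(X)$ is almost surely absolutely normal if $\sum_s s\exp(-c_dR_d(s))<\infty$, for a suitable $c_d>0$. This would have reduced the logarithmic exponent $\Gamma_0$. The conjecture fails, even for monotone sequences.

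\begin{prop}\label{prop:counter}
There is a non-increasing sequence $p_n\in(0,\frac12]$ such that, for every $d\ge3$, we have $R_d(s)\gg_d s^{1/48}$ for large $s$, while $P(X)$ is almost surely not normal in base $2$ for every $P\in\Z[x]$.
\end{prop}

\subsection{Related literature}

The closest work is \cite{Manai}. From it we take the model, the idea of splitting a sparse source of randomness off each digit, and the Poisson picture at criticality. Its Proposition 4.3 supplies the limit of the expectations in Theorem~\ref{thm:window}(i). Poisson laws for the number of representations by a random set of integers go back to Erd\H{o}s and R\'enyi \cite{ER}.

Linearizing a smooth map in order to use a product formula for the Fourier transform is Kaufman's method \cite{Kaufman}. It was developed for self-similar measures in \cite{MS,BB,ACWW}, among others. Those measures have positive dimension, whereas the law of $X$ has dimension zero when $p_n\to0$. What we add is the iteration through successive derivatives, based on Lemma~\ref{lem:step}.

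Bounding such products by counting digit changes is the technique of Cassels \cite{Cassels} and Schmidt \cite{Schmidt}. It has been applied to coin-tossing measures in \cite{GMSZ}, and Becher and Lew Deveali \cite{BL} used it to obtain normality in odd bases for random numbers supported on a fixed sparse set of binary positions. These results concern $X$ itself. The observation that powers of a sparse number remain sparse, which underlies our counterexamples, is familiar from \cite{BBCP}. The deduction of normality from the scarcity of unbalanced words follows Copeland and Erd\H{o}s \cite{CE}.

\section{Proof of the Fourier estimate}\label{sec:fourier}

We write $e(u)=e^{2\pi iu}$ and let $\|u\|$ be the distance from $u$ to $\Z$. The notation $A\ll B$ means $A=O(B)$. Put
\[
X_n:=\sum_{i\le n}\xi_i2^{-i},\qquad I_n:=[X_n,X_n+2^{-n}],\qquad \F_n:=\sigma(\xi_1,\dots,\xi_n).
\]
The interval $I_n$ contains $X$ and all $X_k$ with $k\ge n$.

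\subsection{Preliminaries}

For $y\in\R$ and $m\in\Z$ we define
\[
V_m(y):=\bigl|\{j\in\Z:\ j\le m,\ \|2^jy\|\ge\tfrac14\}\bigr|,\qquad
\Psi_m(y):=\sum_{j\in\Z,\ j\le m}\|2^jy\|.
\]
The first quantity essentially counts changes between consecutive binary digits of $y$ up to position $m$, and the second is a Lipschitz substitute for it. Both are finite, even in $y$ and non-decreasing in $m$, and $V_m(2^ky)=V_{m+k}(y)$. If $y$ is normal in base $2$, then $\Psi_N(y)/N\to\frac14$.

\begin{lemma}\label{lem:changes}
\begin{enumerate}[(i)]
\item $\Psi_m$ is subadditive, $\Psi_m(y)\le2^{m+1}|y|$, and $\Psi_m(2^k)\le1$ for all $k\in\Z$.
\item $\Psi_m(y)\le V_m(y)+\frac12$.
\item Let $L\ge1$ be an integer and $0<\theta\le1$. If the points of $\mathcal Y\subset[0,2^L)$ have mutual distances at least $1$, then $\sum_{y\in\mathcal Y}\theta^{V_0(y)}\le(1+\theta)^L$.
\end{enumerate}
\end{lemma}

\begin{proof}
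Part (i) follows from the triangle inequality and a geometric series. For (ii), cut the range $j\le m$ after each index counted by $V_m(y)$. Since $\|2u\|=2\|u\|$ when $\|u\|<\frac14$, the terms double within each piece, so their sum is at most twice the last term. A piece ending in a counted index contributes at most $1$. There is at most one other piece, and it contributes at most $\frac12$.

For (iii), write $\lfloor y\rfloor=\sum_{k<L}\epsilon_k2^k$ in binary and put $\epsilon_L=0$. If $\epsilon_k\ne\epsilon_{k-1}$, then $\|2^{-k-1}y\|\ge\frac14$. Hence $V_0(y)$ is at least the size of the set $\{1\le k\le L:\epsilon_k\ne\epsilon_{k-1}\}$. This set determines $\lfloor y\rfloor$, and therefore the point $y\in\mathcal Y$. It remains to sum over all subsets of $\{1,\dots,L\}$.
\end{proof}

A Bernoulli variable $\xi$ with parameter $p$ satisfies $|\E e(u\xi)|^2=1-4p(1-p)\sin^2(\pi u)$. Consequently
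\begin{equation}\label{eq:bernoulli}
|\E e(u\xi)|\le e^{-p(1-p)}\qquad\text{if }\|u\|\ge\tfrac14 .
\end{equation}
We also need a variant of the usual subsequence argument.

\begin{lemma}\label{lem:subseq}
Let $(Y_n)$ be uniformly bounded complex random variables and $A_N=N^{-1}\sum_{n=1}^NY_n$. Let $(G_N)$ be events which almost surely occur for all large $N$. If $\E[\mathbf 1_{G_N}|A_N|^2]\ll(\log N)^{-3}$, then $A_N\to0$ almost surely.
\end{lemma}

\begin{proof}
The expectations are summable along $N_k=\lfloor e^{\sqrt k}\rfloor$, so $A_{N_k}\to0$ almost surely. Since $N_{k+1}/N_k\to1$ and the $Y_n$ are bounded, the whole sequence converges.
\end{proof}

\subsection{Propagation of digit changes}

The next lemma is the heart of the paper. Each digit change of the derivative is copied once for every random digit of the input, and a fixed proportion of the copies survives all carries.

\begin{lemma}\label{lem:step}
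There is an absolute constant $c_0\in(0,1)$ with the following property. Let $m\ge1$ and $\lambda>0$, and suppose that $v_i\ge\lambda$ for $2m<i\le4m$. Fix $\xi_1,\dots,\xi_{2m}$, let $\varphi\in C^2(I_{2m})$ satisfy $|\varphi'|,|\varphi''|\le\frac18$, and put $K=V_m(\varphi'(X_{2m}))$. Then, with conditional probability at least $1-2e^{-c_0\lambda m}$,
\[
V_{4m}(\varphi(x))\ge c_0\,m\min\{\lambda K,1\}\qquad\text{for all }x\in I_{4m}.
\]
\end{lemma}

\begin{proof}
We take $c_0=1/12800$. The claim is trivial unless $K\ge1$ and $\lambda m\ge52$, so assume this. Note that $\lambda\le\frac14$. Put $y=\varphi'(X_{2m})$ and $k=\min\{K,\lfloor1/\lambda\rfloor\}$. Then $k\ge1$ and
\begin{equation}\label{eq:k}
\tfrac12\min\{\lambda K,1\}\le\lambda k\le1 .
\end{equation}
Let $r$ be the least integer with $V_r(y)=k$. Since $|y|\le\frac18$, all indices counted by $V_r(y)$ are positive, and $1\le r\le m$.

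We first linearize. Let $Y=\varphi(X_{2m})+y(X_{4m}-X_{2m})$. For $x\in I_{4m}$, Taylor's theorem gives $|\varphi(x)-Y|\le2^{-4m-2}$. By Lemma~\ref{lem:changes},
\begin{equation}\label{eq:linear}
V_{4m}(\varphi(x))\ge\Psi_{4m}(Y)-1 .
\end{equation}

Next we make the randomness homogeneous. For $2m<i\le4m$ we have $\lambda\le p_i\le1-\lambda$. We may thus write $\xi_i=\zeta_i+(1-2\zeta_i)\beta_i$, where all $\beta_i,\zeta_i$ are independent Bernoulli variables, with parameters $\lambda$ and $(p_i-\lambda)/(1-2\lambda)$ respectively. Condition on the $\zeta_i$. Then
\[
Y=z+y\sum_{2m<i\le4m}\sigma_i\beta_i2^{-i}
\]
with a constant $z$ and fixed signs $\sigma_i$.

For $3m<n\le4m$ consider the martingale
\[
M_n(i):=\E\bigl[e(2^nY)\mid\beta_{2m+1},\dots,\beta_i\bigr],\qquad 2m\le i\le4m .
\]
Up to the constant $e(2^nz)$, it is a product with one factor for each index $i'$. This factor is $e(\sigma_{i'}\beta_{i'}2^{n-i'}y)$ for $i'\le i$, and its expectation for $i'>i$. We start the martingale at time $n-r-1\ge2m$. At that time the variables $\beta_{n-j}$ with $1\le j\le r$ are not yet revealed, and $k$ of these $j$ satisfy $\|2^jy\|\ge\frac14$. So \eqref{eq:bernoulli} and \eqref{eq:k} give
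\begin{equation}\label{eq:start}
|M_n(n-r-1)|\le e^{-3\lambda k/4}\le1-\tfrac12\lambda k .
\end{equation}
The identity $e(\beta_iu)-\E e(\beta_iu)=(\beta_i-\lambda)(e(u)-1)$ shows that
\[
M_n(i)-M_n(i-1)=(\beta_i-\lambda)\gamma_{n,i},\qquad|\gamma_{n,i}|\le2\pi\|2^{n-i}y\|,
\]
where $\gamma_{n,i}$ depends only on the $\beta_{i'}$ with $i'<i$. We add the increments with $n-r\le i\le4m$, take real parts and sum over $n$. With \eqref{eq:start} this yields
\begin{equation}\label{eq:decomp}
2\pi\Psi_{4m}(Y)\ge\sum_{3m<n\le4m}\bigl(1-\operatorname{Re}e(2^nY)\bigr)\ge\tfrac12\lambda km-S,
\end{equation}
where
\[
S:=\sum_{2m<i\le4m}(\beta_i-\lambda)\Gamma_i,\qquad
\Gamma_i:=\operatorname{Re}\sum_{\substack{3m<n\le4m\\ n\le i+r}}\gamma_{n,i}.
\]
The $\Gamma_i$ are predictable. Because of the late starting times, they see only the first $k$ digit changes of $y$:
\[
|\Gamma_i|\le2\pi\Psi_r(y)\le2\pi(k+\tfrac12)\le10k .
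\]
Let $\theta=1/(1600k)$. Using $e^u\le1+u+u^2$ for $|u|\le1$ and conditioning successively, we get $\E e^{\theta S}\le\exp(200\lambda m\theta^2k^2)$. Markov's inequality now gives
\[
\Prob\bigl(S\ge\tfrac14\lambda km\bigr)\le\exp\bigl(-\tfrac14\theta\lambda km+200\lambda m\theta^2k^2\bigr)=e^{-c_0\lambda m}.
\]
Outside this event, \eqref{eq:linear} and \eqref{eq:decomp} imply $V_{4m}(\varphi(x))\ge\lambda km/(8\pi)-1\ge\lambda km/52$. The lemma follows from \eqref{eq:k}, since the bounds do not depend on the $\zeta_i$.
\end{proof}

\subsection{Iteration}

All our normality statements come from the following estimate. Its constant does not depend on the order $J$ of the derivative.

\begin{prop}\label{prop:fourier}
There is an absolute constant $c\in(0,1)$ with the following property. Let $J\ge1$ and $s\ge4^{J+1}$ be integers, and put
\[
m=\Bigl\lfloor\frac{s-1}{3\cdot4^{J-1}}\Bigr\rfloor,\qquad\text{so that}\quad s4^{-J}\le m<2s4^{-J}.
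\]
Suppose that $iv_i\ge\omega>0$ for $2m<i\le s$. Fix $\xi_1,\dots,\xi_{2m}$, let $g\in C^{J+1}(I_{2m})$ satisfy $|g^{(j)}|\le\frac18$ for $1\le j\le J+1$, and put $K=V_m(g^{(J)}(X_{2m}))$. Then
\begin{equation}\label{eq:fourier}
\bigl|\E[e(2^sg(X))\mid\F_{2m}]\bigr|\le\exp\Bigl(-\frac{(c\omega)^JK}{s}\Bigr)+5Je^{-c\omega}.
\end{equation}
\end{prop}

\begin{proof}
Let $c_1=c_0/7$ and $c=c_1/7$. We may assume $c\omega\ge1$, since otherwise the right-hand side exceeds $1$. For $1\le j\le J$ put
\[
m_j=\Bigl\lfloor\frac{s-1}{3\cdot4^{j-1}}\Bigr\rfloor,\qquad K_j=V_{m_j}\bigl(g^{(j)}(X_{2m_j})\bigr).
\]
Then $K_J=K$, $4m_j\le m_{j-1}\le7m_j$, and $3m_1+1\le s\le3m_1+3\le4m_1$.

For $2\le j\le J$ we condition on $\F_{2m_j}$ and apply Lemma~\ref{lem:step} at scale $m_j$, with $\varphi=g^{(j-1)}$, $\lambda=\omega/(4m_j)$ and $x=X_{2m_{j-1}}$. Except with probability $2e^{-c\omega}$, it gives
\[
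K_{j-1}\ge c_0\min\{\omega K_j/4,\,m_j\}\ge c_1\min\{\omega K_j,\,m_{j-1}\}.
\]
If all these inequalities hold, then $c_1\omega\ge7$ and downward induction show that $K_j\ge\min\{(c_1\omega)^{J-j}K,\,c_1m_j\}$ for every $j$. Therefore, except with probability $2(J-1)e^{-c\omega}$,
\begin{equation}\label{eq:K1}
\frac{\omega K_1}{s}\ge\min\Bigl\{\frac{(c\omega)^JK}{s},\,c\omega\Bigr\}.
\end{equation}

Finally, condition on $\F_{2m_1}$ and put $y=g'(X_{2m_1})$. By Taylor's theorem,
\[
2^sg(X)=2^sg(X_{2m_1})+\sum_{i>2m_1}2^{s-i}y\,\xi_i+\rho,\qquad|\rho|\le2^{s-4m_1-4}\le2^{-m_1-1}.
\]
There are $K_1$ indices $j\in[1,m_1]$ with $\|2^jy\|\ge\frac14$. For each of them, $i=s-j$ lies in $(2m_1,s]$, so $v_i\ge\omega/s$. Independence and \eqref{eq:bernoulli} give
\[
\bigl|\E[e(2^sg(X))\mid\F_{2m_1}]\bigr|\le e^{-\omega K_1/s}+\pi2^{-m_1}.
\]
Here $m_1\ge s/4\ge sv_s\ge\omega$. Averaging and using \eqref{eq:K1}, we obtain \eqref{eq:fourier}.
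\end{proof}

From now on, $c$ always denotes the constant of Proposition~\ref{prop:fourier}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin by localizing. Almost surely, some $I_n$ lies in the open set $\{x\in U:f^{(d)}(x)\ne0\}$. There are only countably many finite digit strings, and conditioning on one of them alters only finitely many $p_n$. We may therefore assume that, for large $n$, the intervals $I_n$ lie in a fixed compact interval on which
\[
|f^{(j)}|\le B\quad(1\le j\le d+1),\qquad|f^{(d)}|\ge1/B .
\]

\subsection{The probability of a block of digits}

\begin{lemma}\label{lem:block}
Fix $b\ge2$ and $\delta>0$. For all large $M$, all integers $1\le H\le M^{1/d}$ and every word of length $H$, the base-$b$ digits of $f(X)$ in positions $M+1,\dots,M+H$ spell this word with probability at most $10e^{\delta H}b^{-H}$.
\end{lemma}

\begin{proof}
Put $Q=b^H$ and $s=\lceil\log_2(8BQb^M)\rceil$. We use Proposition~\ref{prop:fourier} with $J=d$ and $\omega=\min_{2m<i\le s}iv_i$. Both $m$ and $s$ are of order $M$. Hence \eqref{eq:main} gives, uniformly in $H$,
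\begin{equation}\label{eq:A}
\omega M^{-1/d}\to\infty,\qquad A:=(c\omega)^d/s\to\infty\qquad(M\to\infty).
\end{equation}
Condition on $\F_{2m}$ and write $b^M2^{-s}|f^{(d)}(X_{2m})|=2^{-k}u$ with $k\in\Z$ and $1\le u<2$. Then $k=O(H)$, so $k\le m$ for large $M$. For each integer $1\le q<Q$, the function $g=qb^M2^{-s}f$ is admissible in Proposition~\ref{prop:fourier}, and
\[
K=V_{m-k}(qu)\ge V_0(qu).
\]
The points $qu$ have mutual distances at least $1$ and lie in $[0,2^L)$, where $L=\lceil\log_2(2Q)\rceil\le3H\log_2b$. By \eqref{eq:fourier} and Lemma~\ref{lem:changes}(iii),
\[
\sum_{1\le q<Q}\bigl|\E[e(qb^Mf(X))\mid\F_{2m}]\bigr|\le(1+e^{-A})^L+5dQe^{-c\omega}.
\]
By \eqref{eq:A}, the right-hand side is at most $e^{\delta H}+\frac12$ for large $M$. Consequently
\begin{equation}\label{eq:l1}
\sum_{|q|<Q}|\E e(qb^Mf(X))|\le4e^{\delta H}.
\end{equation}

The event in the lemma says that $b^Mf(X)$ lies modulo $1$ in a given arc of length $1/Q$. The Fej\'er kernel $\sum_{|q|<Q}(1-|q|/Q)e(qx)$ is non-negative, and it is at least $4Q/\pi^2$ for $|x|\le1/(2Q)$. Centering it at the midpoint of the arc and using \eqref{eq:l1}, we bound the probability by $\pi^2e^{\delta H}/Q$.
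\end{proof}

\subsection{From blocks to normality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a base $b$, a word $w$ of length $\ell$, and $\eps>0$. Call a word of length $H$ unbalanced if the number of occurrences of $w$ in it differs from $Hb^{-\ell}$ by more than $\eps H$. Apply Hoeffding's inequality separately to the starting positions in each residue class modulo $\ell$. This gives an $\eta>0$ such that, for large $H$, at most $e^{-\eta H}b^H$ words are unbalanced.

Use Lemma~\ref{lem:block} with $\delta=\eta/2$ and $H=H(M):=\lceil4\eta^{-1}\log M\rceil$. For large $M$, the block of $H(M)$ digits following position $M$ is unbalanced with probability at most $10M^{-2}$. By Borel--Cantelli, almost surely this happens for only finitely many $M$.

Now cut the expansion of $f(X)$ at the positions $M_1=2$ and $M_{k+1}=M_k+H(M_k)$. Only finitely many of the resulting blocks are unbalanced. Their lengths tend to infinity and are $o(M_k)$, so occurrences of $w$ across a cut or in a final incomplete block do not affect the frequency. All limit points of the frequency of $w$ therefore lie within $\eps$ of $b^{-\ell}$. We conclude by intersecting over all $b$, all $w$ and all rational $\eps>0$.
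\end{proof}

\section{Proof of Theorems~\ref{thm:iff} and~\ref{thm:window}}\label{sec:critical}

Write $D_N=\sum_{i\le N}\xi_i$ and $\mu(N)=\sum_{i\le N}p_i$. The $r$-th factorial moment of $D_N$ is at most $\mu(N)^r$, so
\begin{equation}\label{eq:moments}
\E(1+D_N)^k\ll_k(1+\mu(N))^k .
\end{equation}

\subsection{Concentration of Weyl sums}

\begin{lemma}\label{lem:variance}
Let $Q\in\Z[x]$ have degree $d$. For every $W\subset\{1,\dots,N\}$,
\[
\operatorname{Var}\Bigl(\sum_{n\in W}e(2^nQ(X))\Bigr)\ll_Q(1+\mu(N))^{2d-1}.
\]
\end{lemma}

\begin{proof}
Changing $Q(X)$ by $\Delta$ changes the sum by at most $2\pi\Psi_N(\Delta)$. By Lemma~\ref{lem:changes}(i), replacing $X$ with $X_N$ therefore costs $O(1)$. Let $x=X_N-\xi_i2^{-i}$ for some $i\le N$. Expanding shows that $Q(x+2^{-i})-Q(x)$ is a signed sum of $O((1+D_N)^{d-1})$ powers of $2$. Hence flipping the digit $\xi_i$ changes the truncated sum by some $\Delta_i=O((1+D_N)^{d-1})$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds its variance by $\sum_{i\le N}v_i\E|\Delta_i|^2$, and \eqref{eq:moments} finishes the proof.
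\end{proof}

\subsection{Necessity of the condition}

We use the Chen--Stein bound of \cite[Theorem 2]{AGG}. Let $(Z_\alpha)$ be finitely many indicators. Suppose that each $Z_\alpha$ is independent of the family $(Z_\beta)_{\beta\notin B_\alpha}$, where $B_\alpha$ is a set of indices containing $\alpha$. Then the total variation distance between $(Z_\alpha)$ and a family of independent Poisson variables with the same means is at most an absolute multiple of
\begin{equation}\label{eq:stein}
\sum_\alpha\sum_{\beta\in B_\alpha}\E Z_\alpha\,\E Z_\beta+\sum_\alpha\sum_{\beta\in B_\alpha\setminus\{\alpha\}}\E Z_\alpha Z_\beta .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The first statement is part of Theorem~\ref{thm:main}. Suppose that \eqref{eq:main} fails. Throughout the proof, $N\to\infty$ along a sequence on which $p_N\ll N^{-1+1/d}$. Let $Q\in\Z[x]$ be a non-zero integer multiple of $P$, with leading coefficient $a$. We fix a large integer $L$ and small numbers $\eps<1/(2d)$ and $\delta<1/2$, to be chosen at the end. Implied constants do not depend on these three parameters unless indicated.

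Choose $A\ge1$ with $\mu(n)\le Anp_n$ for all $n$. Then $\mu(n-1)\le(1-1/(An))\mu(n)$. Together with monotonicity, this gives for large $N$
\begin{equation}\label{eq:regular}
\mu(N)\ll N^{1/d},\qquad\mu(\eps N)\ll\eps^{1/A}N^{1/d},\qquad p_i\ll t^{-1}N^{-1+1/d}\quad(i\ge tN,\ 0<t\le1).
\end{equation}

Expanding the powers of $X$, write $Q(X)=Q(0)+\sum_{k\ge1}B_k2^{-k}$. Here $B_k$ is an integer combination of the products $\xi_{i_1}\cdots\xi_{i_j}$ with $j\le d$ and $i_1+\dots+i_j=k$. Thus
\[
2^nQ(X)\equiv\sum_{\ell\ge1}B_{n+\ell}2^{-\ell}\pmod1 .
\]
Let $k\ge N/2$. In each product the largest index is at least $N/(2d)$, and it is determined by the smaller indices and the multiplicities. So the products with exactly $r$ distinct indices contribute $O(N^{-1+1/d}\mu(k)^{r-1})$ to $\E|B_k|$. In particular $\E|B_{n+\ell}|\ll\ell^{d-1}$ for $N/2\le n\le N$, and the terms with $\ell>L$ contribute $O(L^d2^{-L})$ in mean.

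Let $T_k$ count the $d$-element sets of integers exceeding $\eps N$ whose sum is $k$ and on which all digits equal $1$. The same argument and \eqref{eq:regular} give
\[
\E|B_k-a\,d!\,T_k|\ll N^{-1/d}+\eps^{1/A}\qquad(N/2\le k\le2N).
\]
We apply \eqref{eq:stein} to the indicators which make up $T_{n+1},\dots,T_{n+L}$, where $B_\alpha$ consists of the sets meeting $\alpha$. All indices involved have $p_i\le p$, where $p\ll_\eps N^{-1+1/d}$. There are $O_L(N^{d-1})$ sets, and for $1\le r<d$ there are $O_L(N^{2d-2-r})$ pairs of sets with exactly $r$ common elements. Hence \eqref{eq:stein} is
\[
\ll_L N^{d-1}p^{2d}+\sum_{r=1}^{d-1}N^{2d-2-r}p^{2d-r}\ll_{\eps,L}N^{-1/d}.
\]
So $T_{n+1},\dots,T_{n+L}$ are asymptotically independent Poisson variables, uniformly for $N/2\le n\le N$.

It remains to compare their means. Put $\tilde p_i=p_i\mathbf 1_{i>\eps N}$, and let $*$ denote convolution. For $N/2\le k\le2N$ we have $\E T_k=\tilde p^{*d}(k)/d!+o(1)$, because tuples with a repeated index contribute $O(N^{d-2}p^d)$. By monotonicity $\tilde p$ has total variation at most $2p$, whence
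\[
|\tilde p^{*d}(k+1)-\tilde p^{*d}(k)|\le2p\cdot p\,\mu(2N+1)^{d-2}\ll_\eps N^{-1}.
\]
Set $\lambda_N=\tilde p^{*d}(N)/d!$. The argument with the largest index shows that $\lambda_N=O(1)$, uniformly in $\eps$. With $\tau=\sum_{\ell\ge1}(e(a\,d!\,2^{-\ell})-1)$, the estimates above and the characteristic function of the Poisson law give
\[
\E e(2^nQ(X))=e^{\lambda_N\tau}+O(\eps^{1/A}+L^d2^{-L})+O_\eps(\delta)+o(1),
\]
uniformly for $(1-\delta)N<n\le N$.

The main term does not depend on $n$, and its modulus is at least some $\eta>0$ independent of all parameters. Choose $\eps$ and $L$, and then $\delta$, so that the errors total at most $\eta/2$ for large $N$. The average of $e(2^nQ(X))$ over $(1-\delta)N<n\le N$ then has an expectation of modulus at least $\eta/2$. By Lemma~\ref{lem:variance} its variance is $O_\delta(N^{-1/d})$. It therefore has modulus at least $\eta/4$ with probability tending to $1$. If $P(X)$ is normal in base $2$, these averages tend to $0$ by Weyl's criterion. So that event has probability zero.
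\end{proof}

\subsection{The critical window}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $\lambda=C^d\Gamma(1/d)^d/d!$ and let $h\ne0$ be an integer. Proposition 4.3 of \cite{Manai}, applied to the integer polynomial $hP$, states that
\[
\lim_{n\to\infty}\E e(h2^nP(X))=\exp\Bigl(\lambda\sum_{\ell\ge1}\bigl(e(ha\,d!\,2^{-\ell})-1\bigr)\Bigr).
\]
The limit is the $h$-th Fourier coefficient of the law in (i). By Lemma~\ref{lem:variance}, the average of $e(h2^nP(X))$ over $n\le N$ has variance $O(N^{-1/d})$. Lemma~\ref{lem:subseq}, applied to the centered variables, shows that this average converges almost surely to the same limit. This proves (i). The limit is non-zero, so $P(X)$ is not normal in base $2$, and hence in no base $2^k$ \cite{Bugeaud}.

Now suppose that $b$ is not a power of $2$. By Baker's theorem \cite[Theorem 3.1]{Baker}, there is $\kappa>0$ such that
\begin{equation}\label{eq:baker}
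\|j\log_2b\|\ge N^{-\kappa}\qquad(1\le j\le N,\ N\ge2).
\end{equation}
Fix $h\ne0$ and consider $t=h(b^n-b^{n-r})$ with $1\le r<n\le N$ and $n\ge\sqrt N$. Let $B$ bound all derivatives of $P$ on $[0,1]$. We apply Proposition~\ref{prop:fourier} with $J=d$, $s=\lceil\log_2(8B|t|)\rceil$ and $g=t2^{-s}P$. Both $m$ and $s$ are of order $n$, and we may take $\omega$ of order $n^{1/d}$. Thus $(c\omega)^d/s\ge\gamma$ for a constant $\gamma>0$.

Write $|t\,a\,d!|=2^ku_{n,r}$ with $k\in\Z$ and $1\le u_{n,r}<2$, and put $L=\lceil\kappa\log_2N\rceil+1$. Since $s-k=O(1)$, for large $N$ we have $K=V_{m+k-s}(u_{n,r})\ge V_0(2^Lu_{n,r})$. Hence
\[
|\E e(tP(X))|\le\exp\bigl(-\gamma V_0(2^Lu_{n,r})\bigr)+O(N^{-1}).
\]
For fixed $r$, the number $\log_2u_{n,r}$ equals $n\log_2b$ plus a constant, modulo $1$. By \eqref{eq:baker}, the points $2^Lu_{n,r}\in[0,2^{L+1})$ therefore have mutual distances at least $1$. Choose a constant $0<\theta\le e^{-\gamma}$ so small that $(1+\theta)^{L+1}\le\sqrt N$ for large $N$, and write $e^{-\gamma}=\theta^\alpha$ with $0<\alpha\le1$. By concavity and Lemma~\ref{lem:changes}(iii),
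\[
\frac1N\sum_n\exp\bigl(-\gamma V_0(2^Lu_{n,r})\bigr)\le\Bigl(\frac1N\sum_n\theta^{V_0(2^Lu_{n,r})}\Bigr)^{\alpha}\le N^{-\alpha/2}.
\]
Summing over $r$, and bounding the diagonal and the terms with $n<\sqrt N$ trivially, we get
\[
\E\Bigl|\frac1N\sum_{n=1}^Ne(hb^nP(X))\Bigr|^2\ll N^{-\alpha/2}.
\]
Lemma~\ref{lem:subseq} and Weyl's criterion show that $P(X)$ is almost surely normal in base $b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:analytic}}\label{sec:analytic}

Case (i) is immediate from Theorem~\ref{thm:main}. Choose $d\ge2$ with $1/d<\eps$, so that \eqref{eq:main} holds. The function $f^{(d)}$ has only countably many zeros. The law of $X$ has no atoms, because each digit sequence has probability at most $\prod_n(1-v_n)=0$. So $f^{(d)}(X)\ne0$ almost surely.

\subsection{Derivatives of growing order}

In case (ii) we use only the following weak lower bound, and the proof applies to any analytic function which satisfies it.

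\begin{lemma}\label{lem:holonomic}
Let $f$ be analytic, holonomic and not a polynomial on an open interval. At every point $x$ of this interval,
\begin{equation}\label{eq:lower}
\max_{J\le j\le2J}|f^{(j)}(x)|\ge\exp(-2^J)\qquad\text{for all large }J.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j=f^{(j)}(x)/j!$. Comparing coefficients in the differential equation gives polynomials $q_0\not\equiv0,q_1,\dots,q_\rho$ such that $\sum_{k=0}^\rho q_k(j)a_{j+k}=0$ for large $j$ \cite[Theorem 1.5]{Stanley}. Infinitely many $a_j$ are non-zero, so $\rho\ge1$. Put $u_j=\max_{0\le k<\rho}|a_{j+k}|$. Solving the recurrence for $a_j$ shows that $u_j\le j^{C}u_{j+1}$ for some $C>0$ and all large $j$. Since $u_j>0$ for arbitrarily large $j$, we get $u_J\gg(J!)^{-C}$ for all large $J$. This implies \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}(ii)]
We take $C_0=8/c$. As in Section~\ref{sec:main}, we may assume that the $I_n$ eventually lie in a fixed compact subinterval of the domain. There $|f^{(j)}|\le B^jj!$ for $j\ge1$. For large $N$ put
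\[
\omega=\frac{C_0}2\log\log N,\qquad J_0=\Bigl\lceil\frac{2\log N}{\log(c\omega)}\Bigr\rceil,\qquad R=2^{N^{1/10}},\qquad n_0=\lfloor N^{1/3}\rfloor .
\]
Since $J_0=o(\log N)$, we have $|f^{(j)}|\le R$ on the compact interval for $1\le j\le2J_0+1$. Let $G_N\in\F_{n_0}$ be the event that, for some $J\in[J_0,2J_0]$, we have $|f^{(J)}|\ge1/R$ throughout $I_{n_0}$. For large $N$ we have $\exp(-2^{J_0})\ge2/R$, and each of these derivatives varies by at most $R2^{-n_0}\le1/R$ on $I_{n_0}$. By \eqref{eq:lower} at $x=X$, almost surely $G_N$ occurs for all large $N$.

Fix $b\ge2$ and $h\ne0$. Condition on $\F_{n_0}$, assume that $G_N$ occurs, and let $J$ be the least order with the stated property. Let $t=h(b^n-b^{n'})$ with $1\le n'<n\le N$ and $n\ge N^{3/4}$. We apply Proposition~\ref{prop:fourier} with
\[
s=\lceil\log_2(8R|t|)\rceil,\qquad g=t2^{-s}f .
\]
Here $N^{3/4}\le s\ll N$ and $4^J=N^{o(1)}$, so $m\ge N^{2/3}$ for large $N$. Thus $2m\ge n_0$, and $iv_i\ge\omega$ for $i>2m$. The upper bounds on the derivatives of $g$ hold by the choice of $s$. Moreover
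\[
|g^{(J)}(X_{2m})|\ge\frac1{16R^2}\ge2^{-m}.
\]
So $2^j|g^{(J)}(X_{2m})|\in[\frac14,\frac12)$ for some $j\le m$, and hence $K\ge1$. Finally $(c\omega)^J\ge N^2$ and $e^{-c\omega}=(\log N)^{-4}$. Therefore, on $G_N$,
\[
\bigl|\E[e(tf(X))\mid\F_{n_0}]\bigr|\le e^{-N^2/s}+5J(\log N)^{-4}\ll(\log N)^{-3}.
\]
There are $O(N^{3/2})$ pairs $(n,n')$ which are diagonal or have both entries below $N^{3/4}$. Expanding the square, we conclude that
\[
\E\Bigl[\mathbf 1_{G_N}\Bigl|\frac1N\sum_{n=1}^Ne(hb^nf(X))\Bigr|^2\Bigr]\ll(\log N)^{-3}.
\]
Lemma~\ref{lem:subseq} and Weyl's criterion complete the proof.
\end{proof}

\subsection{An entire function which does not mix}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:analytic}]
The assumption gives $1+\mu(N)=N^{o(1)}$. Let $Q$ be a polynomial of degree $k$ with dyadic rational coefficients. Then $Q(X_N)$ is a signed sum of $O_Q((1+D_N)^k)$ powers of $2$, and $Q(X)-Q(X_N)=O_Q(2^{-N})$. By Lemma~\ref{lem:changes}(i) and \eqref{eq:moments}, $\E\Psi_N(Q(X))=o(N)$.

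We choose integers $N_1=1<N_2<\cdots$ recursively. Given $Q_k(x)=\sum_{j=1}^k2^{-N_j}x^j$, take $N_{k+1}\ge N_k+k^2$ so large that $\E\Psi_{N_{k+1}}(Q_k(X))\le2^{-k}N_{k+1}$. The function $f(x)=\sum_{j\ge1}2^{-N_j}x^j$ is entire and not a polynomial, and $|f-Q_k|\le2^{1-N_{k+1}}$ on $[0,1]$. Hence
\[
\E\Psi_{N_{k+1}}(f(X))\le2^{-k}N_{k+1}+4 .
\]
It follows that $\sum_k\Psi_{N_k}(f(X))/N_k$ has finite mean, so its terms tend to $0$ almost surely. This rules out normality in base $2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:counter}}

Let $N_k=2^{12^k}$ for $k\ge0$. Put $p_1=p_2=\frac12$ and
\[
p_n=N_k^{-3/2}\qquad(N_k<n\le N_{k+1}).
\]
This sequence is non-increasing, and $v_n\ge p_n/2$.

Let $d\ge3$ and $N_k<s\le N_{k+1}$ with $k$ large. There are $\gg_dN_k^{d-1}$ ways to choose $i_1<\dots<i_{d-1}$ in $(N_{k-1},N_k/(2d)]$, and each of these indices has $p_i=N_k^{-1/8}$. The last index $i_d=s-i_1-\dots-i_{d-1}$ lies in $(s/2,s)$. So it exceeds $i_{d-1}$, and $p_{i_d}\ge N_k^{-3/2}$. Therefore
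\[
R_d(s)\gg_dN_k^{7(d-1)/8-3/2}\ge N_k^{1/4}\ge s^{1/48}.
\]

On the other hand, put $M_k=N_k^{5/4}$ for $k\ge1$. The probability of a non-zero digit in $(N_k,M_k]$ is at most $N_k^{-1/4}$, which is summable. Almost surely, then, $|X-X_{N_k}|\le2^{-M_k}$ for all large $k$. If $P\in\Z[x]$ has degree $j$, the number $P(X_{N_k})$ is bounded and is an integer multiple of $2^{-jN_k}$. Lemma~\ref{lem:changes}(i) now gives
\[
\Psi_{M_k}(P(X))\le jN_k+O_P(1)=o(M_k).
\]
Hence $P(X)$ is not normal in base $2$. \qed

\begin{thebibliography}{99}

\bibitem{ACWW} A. Algom, Y. Chang, M. Wu and Y.-L. Wu, \emph{Van der Corput and metric theorems for geometric progressions for self-similar measures}, arXiv:2401.01120.

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. 17 (1989), 9--25.

\bibitem{BBCP} D. H. Bailey, J. M. Borwein, R. E. Crandall and C. Pomerance, \emph{On the binary expansions of algebraic numbers}, J. Th\'eor. Nombres Bordeaux 16 (2004), 487--518.

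\bibitem{Baker} A. Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BB} S. Baker and A. Banaji, \emph{Polynomial Fourier decay for fractal measures and their pushforwards}, arXiv:2401.01241.

\bibitem{BL} V. Becher and S. Lew Deveali, \emph{Normal numbers in sparse Cantor sets}, arXiv:2607.06773.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Bugeaud} Y. Bugeaud, \emph{Distribution Modulo One and Diophantine Approximation}, Cambridge University Press, 2012.

\bibitem{Cassels} J. W. S. Cassels, \emph{On a problem of Steinhaus about normal numbers}, Colloq. Math. 7 (1959), 95--101.

\bibitem{CE} A. H. Copeland and P. Erd\H{o}s, \emph{Note on normal numbers}, Bull. Amer. Math. Soc. 52 (1946), 857--860.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Additive properties of random sequences of positive integers}, Acta Arith. 6 (1960), 83--110.

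\bibitem{GMSZ} X. Gao, J. Ma, K. Song and Y. Zhang, \emph{Fourier decay rate of coin-tossing type measures}, arXiv:1804.00865.

\bibitem{Kaufman} R. Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. 26 (1984), 217--222.

\bibitem{Manai} C. Manai, \emph{Digit mixing under polynomial maps}, arXiv:2606.08325.

\bibitem{MS} C. A. Mosquera and P. Shmerkin, \emph{Self-similar measures: asymptotic bounds for the dimension and Fourier decay of smooth images}, arXiv:1710.06812.

\bibitem{Schmidt} W. M. Schmidt, \emph{On normal numbers}, Pacific J. Math. 10 (1960), 661--672.

\bibitem{Stanley} R. P. Stanley, \emph{Differentiably finite power series}, European J. Combin. 1 (1980), 175--188.

\end{thebibliography}

\end{document}
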